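\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ex}[2]{\langle #1,\,#2\rangle}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}

\begin{document}

\title[The new realization of quantum toroidal $\gl_2$]{A short proof of the new realization\\ of quantum toroidal $\gl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin presented quantum toroidal $\gl_2$ as an algebra $\A_0$ built from two commuting quantum toroidal $\gl_1$ algebras and currents $X^\pm_i(z)$. We give a shorter proof of this theorem and of their tensor product theorem for the shifted algebras $\A_N$. The main observation is that $X^+_i(z)$ satisfies a $q$-difference equation which by itself locates the poles of $X^+_i(z)X^+_j(w)$.
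\end{abstract}

\keywords{quantum toroidal algebra, fused currents, difference equation}

\maketitle

\section{Introduction}
Quantum affine $\gl_2$ can be presented by Chevalley generators or by Drinfeld loop generators. The usual currents of the quantum toroidal algebra $\E_2$ affinize the first presentation. In \cite{FJM}, Feigin, Jimbo and Mukhin affinized the second one. Their algebra $\A_0$ is generated by two commuting quantum toroidal $\gl_1$ algebras $\E_1,\check\E_1$ and by currents $X^\pm_i(z)$, $i\in\Z$. Its relations come in three groups. The first describes the action of $\E_1,\check\E_1$ on $X_i^\pm$, the second the products $X^\pm_iX^\pm_j$, and the third the commutators $[X^+_i,X^-_j]$. The main theorem of \cite{FJM} identifies $\A_0$ with $\E_2[K]$ on admissible modules. A further theorem makes the tensor product of a Fock module with a module of the shifted algebra $\A_N$ into an $\A_{N+1}$ module. We reprove these results in full, see Theorems \ref{iota}, \ref{tau}, and \ref{tensor}.

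\medskip

In \cite{FJM} the second group is established twice, by a chain of inductions on the indices for $\E_2$ and by a residue analysis for the tensor product. We show that neither is needed. Lowering the index $i$ with $\E_1$ and raising it back with $\check\E_1$ gives a $q$-difference equation for the single current $X^+_i(z)$. This equation transports a pole of $X^+_i(z)X^+_j(w)$ along a geometric progression. A rational function has finitely many poles, so a pole can occur only between two points where the equation is singular. These are exactly the poles allowed by the second group, see Proposition \ref{poles}.

The proof of the third group in \cite{FJM} rests on four formulas commuting $e(u),f(u)$ with all the composite Cartan currents $k^\pm_r(z)$. We avoid these formulas too. We multiply the relation by one current and fuse. Each side then turns into the corresponding side of the next relation, essentially by the definition of $k_r^\pm(z)$.

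In the converse direction, the Serre relations of $\E_2$ come from the absence of one pole in the first group. Throughout, a duality exchanging $X^+$ with $X^-$ halves the number of cases.

\medskip

The definitions and theorems are those of \cite{FJM}, and no statement of that paper is used. We do take two of its ideas: playing the recursions of $\E_1$ and $\check\E_1$ against each other, and a Jacobi identity, which we need only for $i+j=1$. Besides the standard coproduct and Fock module of $\E_1$, we quote Theorem \ref{quoted} from \cite{FJMM}. The same theorem is the starting point of \cite{FJM}.

Fused currents appear in \cite{DK,FJMM}. The link between Serre relations and zeros of correlation functions is developed in \cite{En,FJMM,FJM1}, and the current which we call $\varphi(z)$ is used in \cite{FJM1}. Our difference equation is reminiscent of the quantum Knizhnik--Zamolodchikov equation \cite{FR}. The study of extensions of $\E_1\otimes\check\E_1$ is continued in \cite{FJM2}. We know of no earlier proof of the realization other than that of \cite{FJM}.

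\medskip

Sections \ref{s:gl1} and \ref{s:gl2} contain the rules of fusion and the algebras $\E_1$, $\E_2$. Section \ref{s:A0} introduces $\A_0$, derives the difference equation, and states the isomorphism. Section \ref{s:AN} concerns $\A_N$. The three theorems are proved in the Appendices, Sections \ref{s:iota}--\ref{s:tensor}.

\section{Quantum toroidal $\gl_1$}\label{s:gl1}
Let $a,b\in\C^\times$ be multiplicatively independent numbers with chosen logarithms. They are $\bar q_1,\bar q_3$ of \cite{FJM}. Put
\[
q=q_1=a/b,\qquad q_2=1/(ab),\qquad q_3=b^2,\qquad s=q^{1/2}.
\]
A check means that $a$ and $b$ are interchanged. Thus $\check q=q^{-1}$, $\check q_2=q_2$, $\check q_3=q/q_2$. Put
\begin{equation}\label{omega}
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)}=1-\rho+\frac{\rho}{1-x}+\frac{\rho}{1-q/x},
\end{equation}
where $\rho=(1-q_2)(1-q_3)/(1-q^{-1})$. We have $\omega(q/x)=\omega(x)$. The expansions of $\omega$ at $0$ and $\infty$ are denoted by $\omega^+$ and $\omega^-$, and $\delta(x)=\sum_{k\in\Z}x^k$.

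\subsection{Fused currents}
A space $M=\oplus M_{d,m}$, graded by degree $d$ and weight $m$, is \emph{admissible} if all $M_{d,m}$ are finite-dimensional and, for each $m$, vanish for $d\gg0$. A \emph{current} is a series $A(z)=\sum A_kz^{-k}$ of operators, where $A_k$ has degree $k$ and a weight independent of $k$. Matrix coefficients are taken between homogeneous vectors of $M$ and of its graded dual $M^*$.

A product of currents is \emph{regular} if its matrix coefficients are Laurent polynomials. We write $\sim$ for equality modulo regular terms. A \emph{denominator} of a product is a non-zero homogeneous polynomial which makes it regular. If a denominator exists, the matrix coefficients are rational functions, and we write $\doteq$ for equality of these functions. Currents $A,B$ are \emph{local}, with \emph{exchange factor} $\chi$, if both of their products have denominators and
\[
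A(z)B(w)\doteq\chi(w/z)\,B(w)A(z)
\]
for a non-zero rational function $\chi$. We abbreviate this to $\ex{A(z)}{B(w)}=\chi(w/z)$.

We use three elementary rules. In the first two, the rational function in front of $B(w)A(z)$ is expanded in powers of $z/w$.
\begin{itemize}
\item[(i)] For a homogeneous polynomial $p\ne0$, the relation $pA(z)B(w)=(p\chi)B(w)A(z)$ says that the exchange factor is $\chi$ and $p$ is a denominator of $A(z)B(w)$.
\item[(ii)] The relation $A(z)B(w)-\chi B(w)A(z)=\sum_\alpha\delta(\alpha w/z)S_\alpha(w)$, with a finite sum, says that the exchange factor is $\chi$ and $A(z)B(w)\sim\sum_\alpha S_\alpha(w)/(1-\alpha w/z)$.
\item[(iii)] A current which is a power series in $z^{-1}$ is polynomial on every vector. One which is a power series in $z$ is polynomial on every covector. So the former on the far right of a product, or the latter on the far left, creates no poles.
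\end{itemize}

\begin{lem}\label{fusion}
Let $A_1,\dots,A_n$ be pairwise local, and let $p_{kl}$ be a denominator of $A_k(z_k)A_l(z_l)$ for $k<l$. Then $p=\prod p_{kl}$ is a denominator of $A_1(z_1)\cdots A_n(z_n)$.
\end{lem}
\begin{proof}
Move $A_k$ to the right end by rule (i). This shows that the exponents of $z_k$ in $pA_1(z_1)\cdots A_n(z_n)v$ are bounded below for every $v\in M$. A homogeneous series whose exponents are all bounded below is a Laurent polynomial.
\end{proof}

If $p(\alpha_1,\dots,\alpha_n)\ne0$, we may therefore substitute $z_k=\alpha_kz$. The result is the \emph{fused current} $A_1(\alpha_1z)\cdots A_n(\alpha_nz)$. By the lower bounds in the proof, the substitution in $pA_1\cdots A_n$ involves only finite sums and commutes with multiplication by other currents. Hence fusion is associative, and identities may be specialized after multiplication by $p$. \emph{Exchange factors and denominators of a fused current are the products of those of its constituents.}

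\subsection{Definition and basic properties}
We describe each algebra by the relations in its admissible modules. As in \cite{FJM}, modules have a level, that is, $C$ acts by a non-zero scalar. Its value is arbitrary.

Let $g(z,w)=\prod_{k=1}^3(z-q_kw)$ and $G(x)=\omega(qx)/\omega(x)=G(1/x)^{-1}$. The algebra $\E_1$ has invertible central elements $C,\psi_0$ and currents $e(z)$, $f(z)$ and
\[
\psi^\pm(z)=\psi_0^{\pm1}\exp\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r},\qquad \kappa_r=\prod_{k=1}^3(1-q_k^r),
\]
all of weight zero. With $x=w/z$, the relations are
\begin{equation}\label{exch}
\begin{gathered}
[\psi^\pm(z),\psi^\pm(w)]=0,\qquad \ex{\psi^+(z/C)}{\psi^-(w)}=G(x)/G(C^2x),\\
\ex{e(z)}{e(w)}=\ex{\psi^-(z)}{e(w)}=\ex{\psi^+(z/C)}{e(w)}=G(x),\\
\ex{f(z)}{f(w)}=\ex{\psi^+(z)}{f(w)}=\ex{\psi^-(z/C)}{f(w)}=G(x)^{-1},
\end{gathered}
\end{equation}
\begin{equation}\label{ef}
[e(z),f(w)]=\rho\bigl(\delta(Cw/z)\psi^+(w)-\delta(Cz/w)\psi^-(z)\bigr).
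\end{equation}
In addition, $g(z,w)e(z)e(w)$ and $g(w,z)f(z)f(w)$ are regular, and $[e_n,[e_{n-1},e_{n+1}]]=[f_n,[f_{n-1},f_{n+1}]]=0$. Our $e,f$ are $c_1e,-c_1f$ of \cite{FJM}, where $c_1=(s^{-1}-s)\rho$.

The coproduct, with $C_1=C\otimes1$ and $C_2=1\otimes C$, is
\begin{equation}\label{Delta}
\begin{aligned}
\Delta e(z)&=e(z)\otimes1+\psi^-(z)\otimes e(C_1z),&\Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(C_1z),\\
\Delta f(z)&=f(C_2z)\otimes\psi^+(z)+1\otimes f(z),&\Delta\psi^+(z)&=\psi^+(C_2z)\otimes\psi^+(z),
\end{aligned}
\end{equation}
and $\Delta C=C_1C_2$. It is convenient to replace $f$ by
\[
\varphi(z)=f(z/C)\,\psi^+(z/C)^{-1}.
\]
By \eqref{exch} and \eqref{ef}, the exchange factors of $\varphi(z)$ with $e,f,\psi^\pm$ are inverse to those of $e(z)$. In particular, $\ex{\varphi(z)}{f(w)}=1$.

\subsection{Properties of currents $k^\pm_r(z)$}
Adjoin an invertible central group-like element $K$. Let $k_0^\pm(z)$ be the power series in $z^{\mp1}$ with constant term $K^{\pm1}$ such that
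\begin{equation}\label{k0}
k_0^\pm(qz)=\psi_0^{\mp1}\psi^\pm(z)k_0^\pm(z).
\end{equation}
For $r\ge0$ put
\begin{align*}
k_r^-(z)&=k_0^-(z)e(z)e(qz)\cdots e(q^{r-1}z),& Y_r^-(z)&=k_r^-(q^{-r}z),\\
k_r^+(z)&=f(q^{r-1}z)\cdots f(qz)f(z)k_0^+(z),& Y_r^+(z)&=k_r^+(z/C).
\end{align*}
Solving \eqref{k0} with the help of \eqref{exch}, we get
\begin{equation}\label{eY}
\ex{e(u)}{Y_0^\pm(z)}=\ex{Y_0^\pm(z)}{\varphi(u)}=\omega(z/u).
\end{equation}

\begin{lem}\label{Ylem}
For $r,m\ge0$, the product $Y_r^-(z)e(u)$ has no pole at $u=q^mz$, and $\varphi(u)Y_r^+(z)$ has no pole at $u=q^{-m}z$. We have
\begin{align*}
Y_r^-(z)e(z)&=Y^-_{r+1}(qz),& Y_0^+(z)e(z)&=0,\\
\psi_0\,\varphi(z)Y_r^+(qz)&=Y^+_{r+1}(z),& \varphi(z)Y_0^-(qz)&=0.
\end{align*}
\end{lem}
\begin{proof}
Move $\varphi(u)$ through the factors $f$ of $Y_r^+$. The claims about poles then follow from Lemma \ref{fusion}, and the left column follows from the definitions and \eqref{k0}. The right column follows from \eqref{eY} and rule (iii), since $1/\omega$ vanishes at $1$ and $q$.
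\end{proof}

\subsection{Representations}
The Fock module $\F=\F_1(v)$ of \cite{FHHSY} is $\C[h_r]_{r<0}$ with $C=s$ and $\psi_0=1$. We let $K$ act by a square root of $v$. Put $L(z)=Y_0^-(z)$ and $U(z)=-Y_0^+(z)$. Then the action on $\F$ is
\begin{equation}\label{Fock}
\begin{gathered}
e(z)=L(z)^{-1}U(qz),\qquad \varphi(z)=L(z)U(qz)^{-1},\qquad \ex{U(z)}{L(w)}=\omega(z/w),\\
\psi^-(z)=L(qz)L(z)^{-1},\qquad \psi^+(z/s)=U(qz)U(z)^{-1}.
\end{gathered}
\end{equation}
In particular, $k_1^-(z/q)=U(z)$ on $\F$.

\section{Quantum toroidal $\gl_2$}\label{s:gl2}
\subsection{Definition and basic properties}
Let $g_{00}=g_{11}=z-q_2w$ and $g_{01}=g_{10}=(z-aw)(z-bw)$, and let
\[
G_{00}(x)=G_{11}(x)=\frac{q_2-x}{1-q_2x},\qquad G_{01}(x)=G_{10}(x)=\frac{(x-a)(x-b)}{(1-ax)(1-bx)}.
\]
We have $G_{ij}(1/x)=G_{ij}(x)^{-1}$ and
\begin{equation}\label{key}
G_{11}(x/q)G_{01}(x/a)=\omega(x),\qquad G_{01}(ax)^{-1}=G_{11}(qx)\omega(qx)=G_{11}(x)\check\omega(x).
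\end{equation}
The last two equalities are the first one and its checked version after a change of variable.

The algebra $\E_2$ has currents $E_i(z),F_i(z),\Psi_i^\pm(z)$, $i=0,1$. Here $\Psi_i^\pm(z)$ is a power series in $z^{\mp1}$ with constant term $\Psi_{i,0}^{\pm1}$, and these constant terms commute. The currents $E_1,F_0$ have weight $1$, and $E_0,F_1$ have weight $-1$. Currents with indices $i,j$ satisfy \eqref{exch} with $G_{ij}$ in place of $G$. The products $g_{ij}(z,w)E_i(z)E_j(w)$ and $g_{ij}(w,z)F_i(z)F_j(w)$ are regular, and
\begin{equation}\label{EF}
[E_i(z),F_j(w)]=\delta_{ij}\bigl(\delta(Cw/z)\Psi_i^+(w)-\delta(Cz/w)\Psi_i^-(z)\bigr).
\end{equation}
Finally, there are the Serre relations
\[
\Sym_{z_1,z_2,z_3}[E_i(z_1),[E_i(z_2),[E_i(z_3),E_j(w)]_{q_2}]]_{q_2^{-1}}=0,\qquad i\ne j,
\]
where $[A,B]_p=AB-pBA$, and the same relations for $F$. Our $E_0,F_1$ are those of \cite{FJM} multiplied by $q_2^{1/2}-q_2^{-1/2}$.

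Define $\beta$ by $q_3=q^{-\beta}$, so that $\beta+\check\beta=2$. The algebra $\E_2[K]$ has an extra invertible element $K$ of degree and weight zero, such that $KAK^{-1}=q_2^{m\beta/2}A$ for $A$ of weight $m$. Any admissible $\E_2$ module extends to $\E_2[K]$ by setting $K=q_2^{m\beta/2}$ on weight $m$.

\subsection{Fused currents in $\E_2$}
Put $\psi_0=\Psi_{0,0}\Psi_{1,0}$, $\check K=K^{-1}\Psi_{1,0}$, and
\begin{equation}\label{fused}
e(u)=\rho E_1(qu)E_0(au),\quad f(u)=\rho F_0(au)F_1(qu),\quad \psi^\pm(u)=\Psi_1^\pm(qu)\Psi_0^\pm(au).
\end{equation}
Define $\check e,\check f,\check\psi^\pm$ by interchanging $a$ and $b$.

\begin{thm}[{\cite[Theorems 3.1, 3.4, Lemma 2.1 and the remarks after it]{FJMM}}]\label{quoted}\leavevmode
\begin{itemize}
\item[(a)] The currents \eqref{fused} and their checked versions define commuting actions of $\E_1$ and $\check\E_1$ on any admissible $\E_2$ module.
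\item[(b)] Given the other relations of $\E_2$, the Serre relations are equivalent to the following ones, where $i\ne j$:
\begin{align}
\Sym_{z_1,z_2}\bigl\{&a(z_1-bw)(z_2-bw)E_i(z_1)E_i(z_2)E_j(w)\notag\\
&-(1+ab)(z_1-bw)(az_2-w)E_i(z_1)E_j(w)E_i(z_2)\label{cubic}\\
&+b(az_1-w)(az_2-w)E_j(w)E_i(z_1)E_i(z_2)\bigr\}=0,\notag
\end{align}
the same relations for $F$ with all products reversed, and the checked versions of both.
\end{itemize}
\end{thm}

The generators of the two realizations will be related by
\begin{gather}
\Psi_1^\pm(z)=k_0^\pm(z)\check k_0^\pm(z),\qquad \Psi_0^\pm(z)=\psi_0^{\pm1}\bigl(k_0^\pm(z/a)\check k_0^\pm(z/b)\bigr)^{-1},\label{dict1}\\
\begin{aligned}
X_0^+(z)&=E_1(z),& X_1^+(z/a)&=F_0(z/C)\Psi_0^+(z/C)^{-1},\\
X_0^-(z)&=F_1(z),& X_{-1}^-(z/a)&=\Psi_0^-(z/C)^{-1}E_0(z/C).
\end{aligned}\label{dict2}
\end{gather}
Formulas \eqref{dict1} are equivalent to the above definitions of $\psi^\pm,\check\psi^\pm,\check K$. Indeed, \eqref{dict1} implies them by \eqref{k0}. Moreover, on the coefficients of $z^r$, $r\neq0$, the linear map $(\log\Psi_1,\log\Psi_0)\mapsto(\log\psi,\log\check\psi)$ has determinant $a^r-b^r\neq0$.

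\begin{lem}\label{table}
The exchange factors of the generators of $\E_2$ imply the following.
\begin{itemize}
\item[(a)] The currents $\psi^\pm$ satisfy the first line of \eqref{exch} and commute with $\check\psi^\pm$, $\check\psi^\mp$.
\item[(b)] For $i=0,1$ and $A(u)=e(u),\psi^-(u),\psi^+(u/C)$, we have $\ex{A(u)}{X_i^+(z)}=\omega(z/u)$.
\item[(c)] For $i=0,1$, the exchange factor of $X_i^+$ with $f$, $X_0^-$ and $X_{-1}^-$ is $1$.
\item[(d)] With $x=w/z$, we have $\ex{X_i^+(z)}{X_i^+(w)}=G_{11}(x)$ for $i=0,1$, and $\ex{X_0^+(z)}{X_1^+(w)}=G_{11}(x)\check\omega(x)$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{key}, the exchange factors of $A(u)$ with $E_1(z)$ and $E_0(az)$ are $\omega(z/u)$ and $\omega(z/u)^{-1}$. The same two identities give (a), because $\psi(z)=\Psi_1(qz)\Psi_0(az)$ and $\check\psi(qz)=\Psi_1(z)\Psi_0(az)$. Just as for $\varphi$, the exchange factors of $X_1^+(z)$ are inverse to those of $E_0(az)$. Also, $X_{-1}^-$ has factor $1$ with $E_0$ and $E_1$. This gives (b), (c) and, by \eqref{key}, (d).
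\end{proof}

\section{Algebra $\A_0$}\label{s:A0}
\subsection{Definition}
Let $\K_0$ be the tensor product of $\E_1[K]$ and $\check\E_1[\check K]$ with $C=\check C$ and $\psi_0=\check\psi_0$. The algebra $\A_0$ is generated by $\K_0$ and currents $X_i^\pm(z)$, $i\in\Z$, of weight $\pm1$, with $C$ and $\psi_0$ central. Put $\check X_i^\pm(z)=X_i^\pm(q^{\mp i}z)$.

The \emph{first group} of relations consists of $KX_i^\pm(z)K^{-1}=q_2^{\pm\beta/2}X_i^\pm(z)$,
\begin{align}
\psi^\pm(u)X_i^+(z)\psi^\pm(u)^{-1}&=\omega^\pm\bigl(z/(C^{(1\pm1)/2}u)\bigr)X_i^+(z),\label{psiX+}\\
e(u)X_i^+(z)-\omega^-(z/u)X_i^+(z)e(u)&=\rho\,\delta(z/u)X_{i-1}^+(qz),\label{eX+}\\
[X_i^+(z),f(u)]&=\rho\,\delta(qCu/z)X_{i+1}^+(z/q)\psi^+(u),\label{fX+}\\
\psi^\pm(u)^{-1}X_i^-(z)\psi^\pm(u)&=\omega^\pm\bigl(z/(C^{(1\mp1)/2}u)\bigr)X_i^-(z),\label{psiX-}\\
X_i^-(z)f(u)-\omega^+(z/u)f(u)X_i^-(z)&=-\rho\,\delta(z/u)X_{i+1}^-(qz),\label{fX-}\\
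[X_i^-(z),e(u)]&=\rho\,\delta(qCu/z)\psi^-(u)X_{i-1}^-(z/q),\label{eX-}
\end{align}
and the same relations with checks on all symbols.

Define $\chi_n$, $n\in\Z$, by $\chi_0=G_{11}$ and $\chi_{n+1}(x)=\chi_n(x)\check\omega(q^nx)$. Let $d_0(z,w)=z-q_2w$ and $d_n(z,w)=\prod_{r=1}^{n-1}(z-q^rw)$ for $n>0$. The \emph{second group} says that for $n=j-i\ge0$
\begin{equation}\label{second}
\begin{aligned}
\ex{X_i^+(z)}{X_j^+(w)}&=\chi_n(w/z),& d_n(z,w)X_i^+(z)X_j^+(w)&\ \text{ is regular},\\
\ex{X_i^-(z)}{X_j^-(w)}&=\chi_n(z/w),& d_n(w,z)X_i^-(z)X_j^-(w)&\ \text{ is regular}.
\end{aligned}
\end{equation}
By rule (i) these are the relations of \cite{FJM}, since for $n>0$
\[
d_n(z,w)\chi_n(w/z)=q_2\prod_{r=0}^n\frac{z-q_2^{-1}q^rw}{z-q^rw}\ \prod_{r=1}^{n-1}(z-q_2q^rw).
\]

The \emph{third group} is $[X_i^+(z),X_j^-(w)]=R_{ij}(z,w)$. Here $R_{ij}=R_{ij}^+-R_{ij}^-$ and
\begin{equation}\label{third}
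\begin{aligned}
R_{ij}^+(z,w)&=\psi_0^{-i}\sum_{r+\check r=i+j}\delta\Bigl(\frac{Cw}{q^rz}\Bigr)Y_r^+(z)\check Y_{\check r}^+(q^iz),\\
R_{ij}^-(z,w)&=\psi_0^{-j}\sum_{r+\check r=-i-j}\delta\Bigl(\frac{Cz}{q^rw}\Bigr)Y_r^-(z)\check Y_{\check r}^-(q^iz),
\end{aligned}
\end{equation}
with $r,\check r\ge0$. On the support of the delta function, the product in the first line equals $k_r^+(q^{-r}w)\check k_{\check r}^+(q^{\check r-j}w)$, which is how it is written in \cite{FJM}.

\subsection{Symmetries}\label{s:sym}
Interchanging checked and unchecked symbols preserves the first and third groups, the relations of $\E_2$, and formulas \eqref{fused}, \eqref{dict1}, \eqref{dict2}.

We also have a \emph{duality}. Let $A^*(z)$ be the transpose of $A(1/z)$, acting on $M^*$. If $M$ is an admissible module of one of our algebras, then $M^*$ is a module of the same algebra with $a,b,C$ inverted. The currents on $M^*$ are given by
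\begin{gather*}
e'=f^*,\quad f'=e^*,\quad \psi'^{\pm}=(\psi^\mp)^*,\quad K'=(K^{-1})^*,\\
X'^{+}_i=-(X^-_{-i})^*,\quad X'^{-}_i=(X^+_{-i})^*,\\
E_1'=-F_1^*,\quad F_1'=E_1^*,\quad E_0'=F_0^*,\quad F_0'=-E_0^*,\quad \Psi_i'^{\pm}=(\Psi_i^\mp)^*,
\end{gather*}
and likewise for $\check\E_1[\check K]$. Indeed, transposition reverses products. Inverting $x,a,b$ together preserves $\omega(x),G_{ij}(x),\chi_n(x)$ and changes the sign of $\rho$. So duality interchanges $k_r^+$ with $k_r^-$, relations \eqref{psiX+}--\eqref{fX+} with \eqref{psiX-}--\eqref{eX-}, and the two lines of \eqref{second}. It takes relation $(i,j)$ of the third group to relation $(-j,-i)$, and it preserves \eqref{fused}, \eqref{dict1}, \eqref{dict2}.

\subsection{The difference equation}
Call a current $Z(z)$ \emph{primary} for $\E_1$ if
\[
\ex{e(u)}{Z(z)}=\ex{\psi^-(u)}{Z(z)}=\ex{\psi^+(u/C)}{Z(z)}=\ex{Z(z)}{\varphi(u)}=\omega(z/u),
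\]
and the products $(u-z)e(u)Z(z)$ and $(z-qu)Z(z)\varphi(u)$ are regular. Then $Z(z)e(u)$ and $\varphi(u)Z(z)$ both have the denominator $(u-q_2z)(u-q_3z)$.

Multiply \eqref{fX+} on the right by $\psi^+(u)^{-1}$, and apply rule (ii) and \eqref{omega}. We see that \eqref{psiX+}--\eqref{fX+} and their checked versions amount to the following: each $X_i^+$ is primary for $\E_1$, each $\check X_i^+$ is primary for $\check\E_1$, and
\begin{align}
X_{i-1}^+(qz)&=X_i^+(z)e(z),& X_i^+(z)&=\varphi(z)X_{i-1}^+(qz),\label{rec}\\
X_{i-1}^+(z)&=X_i^+(z)\check e(q^iz),& X_i^+(z)&=\check\varphi(q^iz)X_{i-1}^+(z).\label{recc}
\end{align}
Eliminating $X_{i-1}^+$ gives a difference equation and its inverse:
\begin{equation}\label{KZ}
X_i^+(qz)=\check\varphi(q^{i+1}z)X_i^+(z)e(z),\qquad X_i^+(z)=\varphi(z)X_i^+(qz)\check e(q^{i+1}z).
\end{equation}

\begin{prop}\label{poles}
Assume the first group of relations. If $X_i^+$ and $X_j^+$ are local and $n=j-i\ge0$, then $d_n(z,w)X_i^+(z)X_j^+(w)$ is regular. Thus the second group follows from its exchange factors.
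\end{prop}
\begin{proof}
Let $o(\alpha)\ge0$ be the largest order of a pole at $z=\alpha w$ among the matrix coefficients of $X_i^+(z)X_j^+(w)$. It is non-zero for finitely many $\alpha$. Multiply \eqref{KZ} on the right by $X_j^+(w)$. We know the denominators of $e,\varphi,\check e,\check\varphi$ with $X_j^+$, so Lemma \ref{fusion} gives
\begin{align*}
o(q\alpha)&\le o(\alpha)+\mathbf 1_S(\alpha),& S&=\{1,\ q_2q^{n-1},\ q_2^{-1}q^n\},\\
o(\alpha)&\le o(q\alpha)+\mathbf 1_T(\alpha),& T&=\{q^{n-1},\ q_2,\ q_2^{-1}q^{-1}\},
\end{align*}
where $\mathbf 1$ is the indicator function. Each of $S,T$ meets a coset of $q^\Z$ at most once. Sum the inequalities starting from the two ends of $\alpha q^\Z$, where $o$ vanishes. We find that $o(\alpha)\le1$, and that $o(\alpha)=0$ unless
\[
\alpha\in\{qS\cup q^2S\cup\cdots\}\cap\{T\cup q^{-1}T\cup\cdots\}.
\]
This intersection is $\{q,\dots,q^{n-1}\}$ for $n>0$ and $\{q_2\}$ for $n=0$. The case of $X^-$ is dual.
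\end{proof}

\subsection{The isomorphisms}
The following are Theorems 4.4 and 4.5 of \cite{FJM}.

\begin{thm}\label{iota}
Let $M$ be an admissible $\A_0$ module. The currents $\Psi_i^\pm,E_i,F_i$ determined by \eqref{dict1}, \eqref{dict2} make $M$ an admissible $\E_2[K]$ module. Its fused currents \eqref{fused} and their checked versions coincide with the given $e,f,\check e,\check f$.
\end{thm}

\begin{thm}\label{tau}
Let $M$ be an admissible $\E_2[K]$ module. The action of $\K_0$ from Theorem \ref{quoted} and the currents \eqref{dict2} extend uniquely to an admissible $\A_0$ module structure.
\end{thm}

The proofs are in Sections \ref{s:iota} and \ref{s:tau}.

\begin{cor}
The two constructions are mutually inverse and respect both gradings. The image of $\A_0$ in $\mathrm{End}\,M$ agrees with that of $\E_2[K]$ once fused currents are included.
\end{cor}
\begin{proof}
Both constructions obey \eqref{fused}--\eqref{dict2}. By \eqref{rec} and its dual, every $X_i^\pm$ is obtained from $X_0^\pm$ and $\K_0$ by fusion.
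\end{proof}

\begin{rem}
The normalizations $\check K=K^{-1}\Psi_{1,0}$ and $KE_1K^{-1}=q_2^{\beta/2}E_1$ are forced by the first group and \eqref{dict1}. They correct misprints in \cite[Section 4.2]{FJM}.

Taking $C$ to be a scalar is only a convenience. Any admissible module is a sum of submodules $\ker(C-c)^n$. On these one takes matrix coefficients with values in $\C[C]/(C-c)^n$. The arguments are unchanged, since the constants we invert are independent of $C$, apart from powers of $C$.
\end{rem}

\section{Algebra $\A_N$}\label{s:AN}
\subsection{Definition}
Let $N\in\Z$. Set $\psi_0=\check\psi_0=1$ and $C=q^{N/2}\check C$, and use $\check C$ in all checked formulas. The indices of $X_i^+$ and $X_j^-$ now run over cosets of $\Z$ in $\frac12\Z$ such that $i+j\in N/2+\Z$. The first two groups of relations are unchanged. The third becomes
\[
[X_i^+(z),X_j^-(w)]=R_{ij}^+(z,w)-(-1)^NR_{ij}^-(z,w),
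\]
where the sum in $R_{ij}^\pm$ is over $r+\check r=\pm(i+j)+N/2$. The algebra is called $\A_N$ if $j\in\Z$, and $\A_N^-$ if $j\in\frac12+\Z$. Proposition \ref{poles} applies to it, and so does duality, with $X_i'^{+}=-(-1)^N(X_{-i}^-)^*$.

\subsection{Representations of $\A_N$}
We let $\check\E_1[\check K]$ act on $\F$ through the counit. The following is Theorem 5.6 of \cite{FJM}.

\begin{thm}\label{tensor}
Let $M$ be an admissible $\A_N$ module. Then \eqref{Delta} and
\begin{align*}
\Delta X_i^+(z)&=k_0^-(z)\otimes X_{i-1/2}^+(sz)+k_1^-(z/q)\otimes X_{i+1/2}^+(z/s),\\
\Delta X_j^-(z)&=-1\otimes X_j^-(z)
\end{align*}
make $\F\otimes M$ an admissible $\A_{N+1}$ module. Likewise, \eqref{Delta} and
\begin{align*}
\Delta X_i^+(z)&=X_i^+(z)\otimes1,\\
\Delta X_j^-(z)&=X_{j+1/2}^-(sz)\otimes k_0^+(z)+X_{j-1/2}^-(z/s)\otimes k_1^+(z/q)
\end{align*}
make $M\otimes\F$ an admissible $\A_{N+1}^-$ module.
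\end{thm}

The proof is in Section \ref{s:tensor}. The choice $K^2=v$ on $\F$ is needed for the third group.

\section{Appendix: Proof of Theorem \ref{iota}}\label{s:iota}
\subsection{Relations}
Start from the exchange factors prescribed by $\E_2$. Lemma \ref{table}, with its checked and dual versions, computes those of $\psi^\pm,\check\psi^\pm,X_0^\pm,X_1^+,X_{-1}^-$ with each other. It finds the values prescribed by $\A_0$.

This computation is reversible. An exchange relation with $\psi^\pm$ amounts to specifying conjugation by $\psi_0$ together with the scalars $[h_r,h_{r'}]$, $[h_r,\check h_{r'}]$, or $\lambda_r$ in $[h_r,Z(z)]=\lambda_rz^rZ(z)$. The linear passage from $\log\psi,\log\check\psi$ to $\log\Psi_0,\log\Psi_1$ is invertible, and conjugation by $\Psi_{1,0}=K\check K$ multiplies $X_i^\pm$ by $q_2^{\pm1}$, as required. Removing the Cartan factors in \eqref{dict2} then divides the exchange factors by known functions. Hence $\Psi_i^\pm,E_i,F_i$ have the exchange factors prescribed by $\E_2$.

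It remains to find the poles. The relations for $E_1E_1$ and $[E_1,F_1]$ are relations of $\A_0$. Up to duality, four pairs are left:
\begin{align*}
E_1(z)F_0(w/C)&=X_0^+(z)X_1^+(w/a)\,\Psi_0^+(w/C),\\
F_0(z/C)F_0(w/C)&\doteq X_1^+(w/a)X_1^+(z/a)\,\Psi_0^+(z/C)\Psi_0^+(w/C),\\
E_0(w/C)F_0(z/C)&=\Psi_0^-(w/C)\,X_{-1}^-(w/a)X_1^+(z/a)\,\Psi_0^+(z/C),\\
E_0(w)E_1(z)&=\Psi_0^-(w)\,X_{-1}^-(Cw/a)X_0^+(z).
\end{align*}
The second line uses $\ex{F_0}{X_1^+}=1$. By rule (iii) and \eqref{second}, the first line is regular and the second has the denominator $w-q_2z$, as required. For the other two, \eqref{third} and \eqref{dict1} give
\begin{align*}
[X_1^+(z/a),X_{-1}^-(w/a)]&=\delta(Cw/z)\Psi_0^+(z/C)^{-1}-\delta(Cz/w)\Psi_0^-(w/C)^{-1},\\
\Psi_0^-(w)[X_{-1}^-(Cw/a),X_0^+(z)]&=\delta(bz/w)e(z/q)+\delta(az/w)\check e(qz).
\end{align*}
By rule (ii), the first formula yields \eqref{EF} for $i=j=0$, and the second yields
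\[
E_0(w)E_1(z)\sim\frac{e(z/q)}{1-bz/w}+\frac{\check e(qz)}{1-az/w}.
\]
So $g_{01}(w,z)$ is a denominator of this product. Multiply it by $G_{01}(w/z)$ and put $w=bz$. Since $G_{01}(x)/(1-b/x)$ equals $1/\rho$ at $x=b$, we get $\rho E_1(z)E_0(bz)=e(z/q)$. This is \eqref{fused} for $e$. The symmetries give it for $f,\check e,\check f$.

\subsection{Serre relations}
For $i\ne j$, the expression
\[
P=g_{ii}(z_1,z_2)g_{ij}(z_1,w)g_{ij}(w,z_2)\,E_i(z_1)E_j(w)E_i(z_2)
\]
is regular and skew-symmetric in $z_1,z_2$. We claim that it satisfies the wheel conditions
\begin{equation}\label{wheel}
P=0\quad\text{at}\quad (w,z_2)=(bz_1,aw)\quad\text{and at}\quad (w,z_2)=(az_1,bw).
\end{equation}
For $i=1$, put $(z_1,w)=(qu,au)$. Then $P$ is a multiple of $(z_1-q_2z_2)(u-z_2)e(u)E_1(z_2)$. By \eqref{eX+}, it vanishes at $z_1=q_2z_2$, which is the first point. For $i=0$, put $(w,z_2)=(qu,au)$. Then $P$ is a multiple of $(z_1-q_2z_2)(z_1-aqu)E_0(z_1)e(u)$. By \eqref{eX-} for $X^-_{-1}$, it vanishes at $z_1=q_2z_2$, which is the second point. The checked relations give the remaining points.

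The passage from \eqref{wheel} to \eqref{cubic} is a partial fraction decomposition. Put $t=ab$, $\gamma=z_1-q_2z_2$, $\xi_k=z_k-aw$, $\eta_k=w-bz_k$. Expand $1/\gamma$, $1/\xi_k$, $1/\eta_k$ in powers of $z_2/z_1$, $w/z_k$, $z_k/w$, respectively. The left side of \eqref{cubic} is $\Sym(P\Theta)$, where
\[
\Theta=\frac{a}{\gamma\xi_1\xi_2}+\frac{1+t}{\gamma\xi_1\eta_2}+\frac{b}{\gamma\eta_1\eta_2}.
\]
Multiplied by $(1-t)w$, the three numerators become $t\xi_1-\xi_2-t\gamma$, $tb\xi_1+\eta_2-tb\gamma$, and $b(\eta_2-t\eta_1-tb\gamma)$. Hence, up to terms symmetric in $z_1,z_2$, the series $(1-t)w\Theta$ equals
\[
W=\frac{t}{\gamma\xi_2}+\frac{b}{\gamma\eta_1}+\frac{tb}{\xi_2\eta_1}.
\]
Symmetric terms do not contribute, as $P$ is skew-symmetric. From $t\gamma+\xi_2+a\eta_1=0$ we get $\xi_2W=\eta_1W=0$. By \eqref{wheel}, the matrix coefficients of $P$ lie in the ideal $(\xi_2,\eta_1)$, so $PW=0$. This proves \eqref{cubic}. Its checked and dual versions follow in the same way, and Theorem \ref{quoted}(b) finishes the proof.\qed

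\section{Appendix: Proof of Theorem \ref{tau}}\label{s:tau}
Uniqueness is clear from \eqref{rec} and its dual.

\subsection{The first group of relations}
Since $G_{01}(b)=0$, rule (iii) gives $E_1(qu)\Psi_0^-(au)=F_0(au)\Psi_1^-(qu/C)=0$. So \eqref{EF} and \eqref{fused} give
\begin{align*}
[e(u),F_0(az/C)]&=\rho\,\delta(z/u)E_1(qz)\Psi_0^+(az/C),\\
[E_1(z),f(u)]&=\rho\,\delta(qCu/z)F_0(au)\Psi_1^+(qu).
\end{align*}
The first formula, multiplied on the right by $\Psi_0^+(az/C)^{-1}$, is \eqref{eX+} for $i=1$. The second is \eqref{fX+} for $i=0$. Together with their checked versions, they give \eqref{rec} and \eqref{recc} for $i=1$.

Fusion with a checked current changes neither exchange factors nor denominators with $\E_1$. So by \eqref{recc}, $X_0^+$ inherits the denominator with $e$ from $X_1^+$, and $X_1^+$ inherits the denominator with $\varphi$ from $X_0^+$. By Lemma \ref{table}, both are primary. The same holds with checks.

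Now suppose that $X_{i-1}^+$, $X_i^+$ are primary in both senses and satisfy \eqref{rec}, \eqref{recc}. Fuse \eqref{rec} on the right with $\check e(q^iz)$, and \eqref{recc} on the right with $e(z)$. Since $\E_1$ and $\check\E_1$ commute, we obtain \eqref{rec}, \eqref{recc} for $i-1$, with
\[
X_{i-2}^+(qz):=X_{i-1}^+(qz)\check e(q^iz)=X_{i-1}^+(z)e(z).
\]
Fuse \eqref{rec} on the left with $\check\varphi(q^{i+1}z)$, and \eqref{recc} on the left with $\varphi(z/q)$. We obtain \eqref{rec}, \eqref{recc} for $i+1$, with
\[
X_{i+1}^+(z):=\check\varphi(q^{i+1}z)X_i^+(z)=\varphi(z)X_i^+(qz).
\]
In each case the first expression shows that the new current is primary for $\E_1$, and the second gives the checked property. This constructs all $X_i^+$. The same construction on $M^*$ gives the $X_j^-$. The relations with $K,\check K$ hold because $X_i^\pm$ has weight $\pm1$.

\subsection{The second group of relations}
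We have $\ex{X_0^+(z)}{X_0^+(w)}=\chi_0(x)$, where $x=w/z$. By \eqref{recc}, changing either index by one multiplies the exchange factor of $X_i^+(z)$ and $X_j^+(w)$ by $\check\omega(q^nx)$ if $j-i$ goes from $n$ to $n+1$. It divides the factor by $\check\omega(q^nx)$ if $j-i$ goes from $n+1$ to $n$. So the factor is $\chi_{j-i}(x)$. Duality and Proposition \ref{poles} give \eqref{second}.

\subsection{The third group of relations}
Put $D_{ij}(z,w)=[X_i^+(z),X_j^-(w)]-R_{ij}(z,w)$. By \eqref{EF} and \eqref{dict1}, $D_{00}=0$.

\begin{lem}\label{step}
Suppose that $D_{ij}=0$.
\begin{itemize}
\item[(a)] If $i+j\le0$, then $D_{i-1,j}=0$.
\item[(b)] If $i+j\ge0$, then $D_{i+1,j}=D_{i,j+1}=0$.
\item[(c)] If $i+j=1$, then $D_{i-1,j}=0$ if and only if $D_{i,j-1}=0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By \eqref{eX-}, $(w-qCu)[e(u),X_j^-(w)]=0$. Hence
\[
(w-qCu)[X_i^+(z)e(u),X_j^-(w)]=(w-qCu)R_{ij}(z,w)e(u).
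\]
Fuse at $u=z$. By Lemma \ref{Ylem}, $R_{ij}(z,w)e(z)$ equals $R_{i-1,j}(qz,w)$ without its term $r=0$, and that term is killed by $w-qCz$. Thus $(w-Cz)D_{i-1,j}(z,w)=0$. The checked version of this statement is $(w-q^{i+j-1}Cz)D_{i-1,j}(z,w)=0$. Subtracting, we get $D_{i-1,j}=0$.

(b) By \eqref{psiX-} and \eqref{fX-}, $(u-Cw)[\varphi(u),X_j^-(w)]=0$. Multiply the relation $D_{ij}(qz,w)=0$ on the left by $(u-Cw)\varphi(u)$ and fuse at $u=z$. By Lemma \ref{Ylem}, $\varphi(z)R_{ij}(qz,w)$ equals $R_{i+1,j}(z,w)$ without its term $r=0$. Thus $D_{i+1,j}$ is killed by $z-Cw$ and, in the checked version, by $q^{i+j+1}z-Cw$. So it vanishes. The claim about $D_{i,j+1}$ is dual to (a).

(c) Put $\ad B=e(u)B-\omega^-(z/u)Be(u)$. By \eqref{psiX+}, \eqref{eX+} and \eqref{eX-}, the commutators $B_{ij}=[X_i^+(z),X_j^-(w)]$ satisfy the Jacobi identity
\begin{equation}\label{Jac}
\rho^{-1}\ad B_{ij}(z,w)=\delta(z/u)B_{i-1,j}(qz,w)-\delta(qCu/w)\psi^-(u)B_{i,j-1}(z,w/q).
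\end{equation}
For $i+j=1$ the $R_{ij}$ satisfy it too. To see this, put $V=R_{i,j-1}^+(z,w/q)$. Then
\[
R_{ij}=f(z/C)V+\psi_0^{-i}\delta(Cw/z)\check Y_1^+(q^iz)Y_0^+(z).
\]
We have $\ad Y_0^+(z)=0$ by \eqref{eY}, so
\[
\rho^{-1}\ad R_{ij}=\rho^{-1}[e(u),f(z/C)]V=\bigl(\delta(z/u)\psi^+(z/C)-\delta(qCu/w)\psi^-(u)\bigr)V.
\]
This is the right side of \eqref{Jac} for $R^+$, as $R_{i-1,j}^+(qz,w)=\psi^+(z/C)V$ by \eqref{k0}. The right side for $R^-$ vanishes, since $R_{i-1,j}^-(qz,w)=\psi^-(z)R_{i,j-1}^-(z,w/q)$ is supported on $w=qCz$.

Hence \eqref{Jac} holds for $D$. Its constant term in $u$ reads
\[
D_{i-1,j}(qz,w)=\psi^-\bigl(w/(qC)\bigr)D_{i,j-1}(z,w/q).\qedhere
\]
\end{proof}

If $D_{i,-i}=0$, then (b) and (c) give $D_{i-1,1-i}=D_{i+1,-i-1}=0$. Starting from $D_{00}=0$, we get $D_{i,-i}=0$ for all $i$. Then (a) and (b) give $D_{ij}=0$ for all $i,j$.\qed

\section{Appendix: Proof of Theorem \ref{tensor}}\label{s:tensor}
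We prove the first statement for both $\A_N$ and $\A_N^-$, using only \eqref{Fock} about $\F$. Duality preserves \eqref{Fock} and flips \eqref{Delta}. So the second statement follows from the first one for $\F^*\otimes M^*$, after changing the sign of all $X_i^\pm$.

Write $\Delta X_i^+(z)=A_i(z)+B_i(z)$, where
\[
A_i(z)=L(z)\otimes X_{i-1/2}^+(sz),\qquad B_i(z)=U(z)\otimes X_{i+1/2}^+(z/s).
\]

\subsection{The first group of relations}
The relations for $\Delta X_j^-$, and those with $K,\check K,\check\E_1$, follow term by term from the relations in $M$. For the others, note that
\[
\Delta\varphi(u)=\varphi(u)\otimes1+\psi^+(u/s)^{-1}\otimes\varphi(u/s),
\]
and that by \eqref{Fock}
\begin{equation}\label{psiLU}
\ex{\psi^-(u)}{U(z)}=\frac{\omega(z/u)}{\omega(z/(qu))},\qquad \ex{\psi^+(u/s)}{L(z)}=\frac{\omega(z/u)}{\omega(qz/u)}.
\end{equation}
By \eqref{eY} and \eqref{psiLU}, $A_i$ and $B_i$ have the exchange factors of a primary current with $\Delta\psi^\pm$ and with each summand of $\Delta e$, $\Delta\varphi$. The poles are read off from \eqref{omega}, \eqref{Fock} and the relations in $M$:
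\begin{align*}
\rho^{-1}\Delta e(u)A_i(z)&\sim\frac{\Delta X_{i-1}^+(qz)}{1-z/u}+\frac{Q}{1-qu/z},& \rho^{-1}\Delta e(u)B_i(z)&\sim\frac{Q}{1-z/(qu)},\\
\rho^{-1}B_i(z)\Delta\varphi(u)&\sim\frac{\Delta X_{i+1}^+(z/q)}{1-qu/z}+\frac{Q'}{1-z/u},& \rho^{-1}A_i(z)\Delta\varphi(u)&\sim\frac{Q'}{1-u/z}.
\end{align*}
Here $Q=\psi^-(z/q)U(z)\otimes X_{i-1/2}^+(sz)$ and $Q'=L(z)\psi^+(z/s)^{-1}\otimes X_{i+1/2}^+(z/s)$. The poles containing $Q,Q'$ cancel in the sums. By rule (ii), what remains is \eqref{eX+} and \eqref{fX+}.

\subsection{The second group of relations}
The ratio $\chi_{n+1}(x)/\chi_n(qx)$ does not depend on $n$, and by \eqref{key} it equals $\omega(qx)$. For $n=j-i\ge0$ and $x=w/z$ we get
\[
\ex{A_i(z)}{B_j(w)}=\omega(x)^{-1}\chi_{n+1}(x/q)=\chi_n(x).
\]
For $n>0$ we also get $\ex{B_i(z)}{A_j(w)}=\omega(qx)\chi_{n-1}(qx)=\chi_n(x)$. For $n=0$ this is the previous relation read backwards. The pairs $A_i,A_j$ and $B_i,B_j$ clearly have factor $\chi_n$. By Proposition \ref{poles}, nothing more has to be checked. The relations for $\Delta X_j^-$ are those in $M$.

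\subsection{The third group of relations}
With $Y_{-1}^\pm=0$, we have
\begin{equation}\label{DY}
\begin{aligned}
\Delta Y_r^-(z)&=L(z)\otimes Y_r^-(sz)+U(z)\otimes Y_{r-1}^-(z/s),\\
\Delta Y_r^+(z)&=-L(z)\otimes Y_{r-1}^+(sz)-U(z)\otimes Y_r^+(z/s).
\end{aligned}
\end{equation}
This is clear for $r=0$. To pass to $r+1$, fuse the first line on the right with $\Delta e(z)$, and the second on the left with $\Delta\varphi(z/q)$. The terms with $Y_r^\pm$ produce the next formula, by \eqref{Fock} and Lemma \ref{Ylem}. The terms with $Y_{r-1}^\pm$ contribute zero. Indeed, their first tensor factor vanishes at the fusion point by \eqref{eY} and \eqref{psiLU}, and the second has no pole there by Lemma \ref{Ylem}.

Substituting \eqref{DY} into \eqref{third}, with $C=sC_2$, gives
\[
\Delta R_{ij}^\pm(z,w)=\mp\Bigl(L(z)\otimes R_{i-1/2,j}^\pm(sz,w)+U(z)\otimes R_{i+1/2,j}^\pm(z/s,w)\Bigr).
\]
Here the shift is $N+1$ on the left and $N$ on the right. The third group in $M$ now yields $[\Delta X_i^+(z),\Delta X_j^-(w)]=\Delta R_{ij}^+-(-1)^{N+1}\Delta R_{ij}^-$.\qed

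\end{document}
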